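\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\qb}[2]{\binom{#1}{#2}_q}
\newcommand{\inp}[2]{\langle #1,\,#2\rangle}
\newcommand{\seq}{\subseteq}
\newcommand{\ol}{\overline}
\newcommand{\noi}{\noindent}
\newcommand{\pf}{\noi{\bf Proof. }}
\newcommand{\eprf}{\hfill$\Box$\medskip}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{\bf A $q$-analog of the Walsh basis of the $n$-cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghosh and Srinivasan introduced a matrix $M_q(n)$, indexed by the subspaces
of $\F_q^n$, as a $q$-analog of the adjacency matrix of the $n$-cube, and
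found its eigenvalues and their multiplicities. We give a simple proof of
their theorem. Two short counts show that the functions
$$h_Y(X)=\bigl(-q^{\dim(Y)}\bigr)^{n-\dim(X+Y)},$$
one for each subspace $Y$, form an eigenbasis of $M_q(n)$. We also give a
short self-contained derivation of their canonical orthogonal eigenbasis.
\end{abstract}

\section{Introduction}

The quickest way to the spectrum of the $n$-cube is to write down the Walsh
functions, one for each subset of $\{1,\ldots,n\}$, and to check that they
form an eigenbasis (see Chapter 2 of {\bf\cite{st}}). This paper shows that
the same can be done when subsets are replaced by subspaces.

Fix a prime power $q$ and put $(n)_q=(q^n-1)/(q-1)$. We write $B_q(n)$ for
the set of subspaces of $\F_q^n$, and $\qb{n}{k}$ for the number of those of
dimension $k$ (equivalently, of codimension $k$). A subspace $X$ has
$|X|=q^{\dim(X)}$ elements. The notation $X\lessdot Z$ means that $X$ is a
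hyperplane of $Z$. Ghosh and Srinivasan {\bf\cite{gs}} studied the
$B_q(n)\times B_q(n)$ matrix
$$
M_q(n)(X,Z)=\begin{cases}
1 & \mbox{if } Z\lessdot X,\\
|X| & \mbox{if } X\lessdot Z,\\
0 & \mbox{otherwise,}
\end{cases}
$$
which acts on column vectors, i.e., on complex functions on $B_q(n)$. Their
main result is the following.

\begin{theorem}[Ghosh and Srinivasan]\label{evalues}
The matrix $M_q(n)$ is diagonalizable. Its eigenvalues are the numbers
$(n-k)_q-(k)_q$, $0\leq k\leq n$, and the $k$th of these has multiplicity
$\qb{n}{k}$.
\end{theorem}

Two proofs appear in {\bf\cite{gs}}. The first combines Terwilliger's
decomposition into symmetric chains {\bf\cite{t1}} with the known spectrum of
a $q$-analog of the Kac matrix. The second builds eigenvectors recursively,
using the representation theory developed in {\bf\cite{s1}}; it is extended
in {\bf\cite{s2}}. The spectrum can also be deduced from work of Bernard,
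Cramp\'e and Vinet {\bf\cite{bcv}} on dual polar graphs. The simplest earlier
proof known to us is that of Terwilliger (Lemmas 5.4--5.6 in
{\bf\cite{t2}}), and it has two halves. In one, $M_q(n)$ is shown to be
triangular in the basis of indicator functions of the sets $\{X:X\seq Y\}$,
through an identity whose verification is left to the reader. This gives the
characteristic polynomial. In the other, $M_q(n)$ is shown to be symmetric in
a different basis, and the spectral theorem gives diagonalizability. Neither
half produces an eigenbasis.

We diagonalize $M_q(n)$ directly. For $X,Y\in B_q(n)$ set
\begin{equation}\label{walsh}
h_Y(X)=(-|Y|)^{\codim(X+Y)}.
\end{equation}
When $q=1$ this reads $(-1)^{n-|S\cup T|}$, for subsets $S$ and $T$, and up
to sign these are the Walsh functions.

\begin{theorem}\label{main}
(i) If $Y$ has codimension $k$ then $M_q(n)h_Y=((n-k)_q-(k)_q)\,h_Y$.

\noi (ii) The $h_Y$, $Y\in B_q(n)$, form a basis of the space of functions on
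$B_q(n)$.
\end{theorem}

Theorem \ref{evalues} is immediate from Theorem \ref{main}, which we prove in
Section 2 with one elementary count for each part. There is no
symmetrization, spectral theorem, induction, or representation theory. For
the characteristic polynomial alone the triangular half of Terwilliger's
argument, written out, is about as long as ours. The saving is that here this
much work proves the whole theorem, and exhibits the eigenvectors as well.

The authors of {\bf\cite{gs}} remark that they know no natural indexing of
the eigenvectors by subspaces, and the point is made again in
{\bf\cite{s2}}. Formula (\ref{walsh}) supplies one, compatible with the
action of $GL(n,\F_q)$. For the $n+1$ coordinate subspaces $Y=\F_q^j$ the
vector $h_Y$ already occurs in Section 4 of {\bf\cite{gs}}, in another form:
up to sign it is their $v_\alpha$, with $\alpha$ consisting of $j$ zeros
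followed by $n-j$ ones. What appears to be new is that these particular
vectors can be checked directly, and that their translates form a basis.

Unlike the Walsh functions, the $h_Y$ need not be orthogonal. The appropriate
inner product, from which we drop a normalizing constant used in
{\bf\cite{gs}}, is
\begin{equation}\label{inp}
\inp{f}{g}=\sum_{X\in B_q(n)}q^{\binom{\dim(X)}{2}}\,\ol{f(X)}\,g(X).
\end{equation}

\begin{theorem}[Ghosh and Srinivasan]\label{evectors}
An eigenbasis of $M_q(n)$ that is orthogonal for (\ref{inp}) can be written
down by an explicit recursion. It is canonical: up to scalars, it depends on
no choices.
\end{theorem}

We prove this in Sections 3 and 4. The recursion, and the idea of using
characters of a hyperplane, are those of {\bf\cite{gs,s1}}, and only the
verification is ours. One lemma takes the place of their study of orbits,
stabilizers, isotypical components and Schubert normal forms.

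\section{Eigenvalues of $M_q(n)$}

A {\em move} from a subspace $X$ consists either of choosing a vector
$v\notin X$ and going to $X+\F_qv$, or of choosing a nonzero linear
functional on $X$ and going to its kernel. There are
$(q^n-|X|)+(|X|-1)=q^n-1$ moves from $X$, and exactly $(q-1)M_q(n)(X,Z)$ of
them lead to $Z$. So the matrix $L=(q^n-1)I-(q-1)M_q(n)$ acts by
$$(Lf)(X)=\sum_{\text{moves }X\to Z}\bigl(f(X)-f(Z)\bigr).$$

\noi{\bf Proof of Theorem \ref{main}} (i) Fix $X$ and put $y=|Y|=q^{n-k}$ and
$s=|X+Y|$. Only the moves that change $X+Y$ contribute to $(Lh_Y)(X)$, and
they change its dimension by one.

Adjoining $v$ enlarges $X+Y$ exactly when $v\notin X+Y$. There are $q^n-s$
such moves, and each multiplies $h_Y$ by $-1/y$. Passing to a kernel shrinks
$X+Y$ exactly when the functional vanishes on $X\cap Y$. Since
$X/(X\cap Y)\cong(X+Y)/Y$ there are $s/y-1$ such moves, and each multiplies
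$h_Y$ by $-y$. Hence
\begin{equation}\label{key}
\frac{(Lh_Y)(X)}{h_Y(X)}
=(q^n-s)\Bigl(1+\frac1y\Bigr)+\Bigl(\frac sy-1\Bigr)(1+y)
=(1+y)\Bigl(\frac{q^n}{y}-1\Bigr),
\end{equation}
and $s$ has cancelled. The right side is $(q^n-1)-(q^{n-k}-q^k)$, which
proves (i).

\medskip
\noi (ii) Put $p_Z(u)=\prod_{0\leq i<\codim(Z)}(u-q^i)$. For every subspace
$S$ we have the polynomial identity
\begin{equation}\label{kernels}
u^{\codim(S)}=\sum_{Z\supseteq S}p_Z(u),
\end{equation}
because for $u=q^m$, $m\geq n$, it counts the linear maps
$\F_q^n\to\F_q^m$ that vanish on $S$ according to their kernel $Z$. Taking
$S=X+Y$ and $u=-|Y|$ gives
$$h_Y(X)=\sum_{Z}\;[X\seq Z]\cdot[Z\supseteq Y]\,p_Z(-|Y|),$$
where a bracket is $1$ if its condition holds and $0$ otherwise. With the
subspaces listed by dimension, this expresses the matrix $(h_Y(X))$ as a
product of two triangular matrices. Their diagonal entries are $1$ and
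$p_Y(-|Y|)$, and $p_Y$ has no negative root. So the matrix is invertible.
\eprf

The numbers $(n-k)_q-(k)_q$ strictly decrease with $k$, and $\qb{n}{k}$
subspaces have codimension $k$. Thus Theorem \ref{evalues} is proved as well.

\begin{remark}
Both devices in part (ii) are classical. The count (\ref{kernels}) is due to
Goldman and Rota {\bf\cite{gr}}, and the triangular factorization is that of
Lindstr\"om {\bf\cite{l}} and Wilf {\bf\cite{w}} (see also {\bf\cite{mh}}).
\end{remark}

\begin{remark}
Terwilliger {\bf\cite{t3}} generalizes $M_q(n)$ by multiplying the entries
with $X\lessdot Z$ by a parameter $\varphi>0$ and placing
$\frac{\varphi-1}{q-1}|X|$ on the diagonal, so that all row sums are
$\frac{\varphi q^n-1}{q-1}$. The same proof applies. Give weight $\varphi$ to
the moves that adjoin a vector and replace $-|Y|$ by $-\varphi|Y|$ in
(\ref{walsh}). Then (\ref{key}) evaluates to $(1+\varphi y)(q^n/y-1)$, and we
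obtain an eigenbasis with eigenvalues $\frac{\varphi q^{n-k}-q^k}{q-1}$.
\end{remark}

\section{A decomposition of $\C[B_q(V)]$}

For $V\in B_q(n)$ let $B_q(V)$ be the set of subspaces of $V$, and let
$\C[B_q(V)]$ be the space of functions on this set, extended by zero to all
of $B_q(n)$. The principal submatrix of $M_q(n)$ indexed by $B_q(V)$ defines
an operator $M_V$ on $\C[B_q(V)]$. It is a copy of $M_q(\dim(V))$.

Suppose $V\neq\{0\}$ and consider the last coordinate that is not identically
zero on $V$. Let $U\lessdot V$ be the hyperplane on which it vanishes and let
$e\in V$ be a vector on which it equals $1$. The subspaces of $V$ not
contained in $U$ are
$$X_a=X+\F_q(e+a),\qquad X\in B_q(U),\;a\in U.$$
Here $X=X_a\cap U$, and $X_a=X_b$ if and only if $a-b\in X$.

For a character $\chi$ of the additive group $U$, let $U_\chi$ be the largest
subspace on which $\chi$ is trivial (the sum of all such subspaces). Define
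$\theta_\chi:\C[B_q(U_\chi)]\to\C[B_q(V)]$ by
$$(\theta_\chi f)(X)=0,\qquad(\theta_\chi f)(X_a)=\chi(a)f(X),
\qquad X\in B_q(U),\;a\in U.$$
This is well defined, since $\chi$ is trivial on $X$ whenever $f(X)\neq0$.
For the trivial character we have $U_\chi=U$ and we simply write $\theta$.

\begin{lemma}\label{dec}
(i) There is an orthogonal decomposition
$$\C[B_q(V)]=\C[B_q(U)]\oplus\bigoplus_\chi\theta_\chi\bigl(\C[B_q(U_\chi)]\bigr),$$
and $\inp{\theta_\chi f}{\theta_\chi g}=|U|\inp{f}{g}$.

\noi (ii) For $f\in\C[B_q(U)]$ we have $M_Vf=M_Uf+\theta f$ and
$M_V\theta f=|U|f+q\,\theta M_Uf$.

\noi (iii) For nontrivial $\chi$ we have
$M_V\theta_\chi=q\,\theta_\chi M_{U_\chi}$.
\end{lemma}

\pf (i) The first summand is orthogonal to the others because the supports
are disjoint. The weight of $X_a$ in (\ref{inp}) is $|X|$ times that of $X$,
and $|X|$ values of $a$ give the same $X_a$. Therefore
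$$\inp{\theta_\chi f}{\theta_\psi g}=\inp{f}{g}\sum_{a\in U}\ol{\chi(a)}\psi(a),$$
and the sum is $|U|$ if $\chi=\psi$ and $0$ otherwise. The summands span
because, for fixed $X$, every function of $a\in U/X$ is a linear combination
of the characters that are trivial on $X$.

\medskip
\noi (ii), (iii) Let $X\in B_q(U)$. Listing the neighbors of $X$ and of $X_a$
gives, for every $F\in\C[B_q(V)]$,
\begin{align}
(M_VF)(X)&=\sum_{Z\seq U}M_U(X,Z)F(Z)+\sum_{a\in U}F(X_a),\label{row1}\\
(M_VF)(X_a)&=F(X)+\sum_{Z\lessdot X}\;\sum_{x\in X/Z}F(Z_{a+x})
+q|X|\sum_{X\lessdot Z\seq U}F(Z_a).\label{row2}
\end{align}
For $F=f\in\C[B_q(U)]$ these say that $M_Vf=M_Uf+\theta f$.

Now let $F=\theta_\chi f$, with $\chi$ arbitrary. Then (\ref{row1}) equals
$f(X)\sum_a\chi(a)$, which is $|U|f(X)$ for trivial $\chi$ and $0$ otherwise.
If $X\seq U_\chi$, each inner sum in (\ref{row2}) has $q$ equal terms, and
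(\ref{row2}) equals $q\chi(a)(M_{U_\chi}f)(X)$. If $X\not\seq U_\chi$ then
(\ref{row2}) is zero. Indeed, nonzero terms can come only from $Z\lessdot X$
with $Z\seq U_\chi$, and for such $Z$ the inner sum vanishes because $\chi$
induces a nontrivial character of $X/Z$. The two remaining formulas follow.
\eprf

\section{Orthogonal eigenvectors of $M_q(n)$}

\noi{\bf Proof of Theorem \ref{evectors}} We construct an orthogonal
eigenbasis $\cB(V)$ of $M_V$ for every $V\in B_q(n)$, by induction on
$\dim(V)$. The theorem is the case $V=\F_q^n$. For $V=\{0\}$ take the single
function with value $1$. Otherwise let $U$ be as in Section 3, put
$m=\dim(U)$, and let $\cB(V)$ consist of the following vectors.

\medskip
(a) $q^kf+\theta f$ and $q^{m-k}f-\theta f$, for each $f\in\cB(U)$. Here
$\lambda=(m-k)_q-(k)_q$ is the eigenvalue of $f$, which has this form for a
unique $k$ by Theorem \ref{evalues}.

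(b) $\theta_\chi f$, for each nontrivial $\chi$ and each $f\in\cB(U_\chi)$.

\medskip
By Lemma \ref{dec}(iii) a vector in (b) is an eigenvector, with $q$ times the
eigenvalue of $f$. For (a), Lemma \ref{dec}(ii) gives
$$M_V(cf+\theta f)=(c\lambda+q^m)f+(c+q\lambda)\,\theta f.$$
So $cf+\theta f$ is an eigenvector, with eigenvalue $c+q\lambda$, whenever
$$0=c^2+(q-1)\lambda c-q^m=(c-q^k)(c+q^{m-k}).$$
Up to sign, the two roots give the two vectors in (a). These span the same
plane as $f$ and $\theta f$, and their inner product is
$q^m\inp{f}{f}-\inp{\theta f}{\theta f}=0$. Lemma \ref{dec}(i) and the
induction hypothesis now show that $\cB(V)$ is an orthogonal basis.

The only choice made was that of $e$. Replacing $e$ by $e+b$, $b\in U$,
multiplies $\theta_\chi$ by $\ol{\chi(b)}$ and leaves $\theta$ unchanged, so
it only rescales the vectors in (b). \eprf

\begin{remark}
The maps $\theta$ and $\theta_{\ol{\chi}}$ are those called $\theta_n$ and
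$\lambda(\chi)$ in {\bf\cite{gs}}, and up to scalars $\cB(\F_q^n)$ is the
basis $\{v_\alpha\}$ constructed there.
\end{remark}

\begin{thebibliography}{BCV}

\bibitem[BCV]{bcv} Bernard, P.-A., Cramp\'e, N., Vinet, L.,
\newblock {\it The Terwilliger algebra of symplectic dual polar graphs, the
subspace lattices and $U_q(sl_2)$},
\newblock arXiv:2108.13819 (2021).

\bibitem[GS]{gs} Ghosh, S., Srinivasan, M. K.,
\newblock {\it A $q$-analog of the adjacency matrix of the $n$-cube},
\newblock Algebr. Comb., {\bf 6(3)} (2023), 707--725. Section numbers refer
to arXiv:2204.05540.

\bibitem[GR]{gr} Goldman, J., Rota, G.-C.,
\newblock {\it The number of subspaces of a vector space},
\newblock in {\em Recent Progress in Combinatorics}, Academic Press (1969),
75--83.

\bibitem[L]{l} Lindstr\"om, B.,
\newblock {\it Determinants on semilattices},
\newblock Proc. Amer. Math. Soc., {\bf 20} (1969), 207--208.

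\bibitem[MH]{mh} Mattila, M., Haukkanen, P.,
\newblock {\it Some properties of row-adjusted meet and join matrices},
\newblock arXiv:1110.4954 (2011).

\bibitem[S1]{s1} Srinivasan, M. K.,
\newblock {\it The Goldman-Rota identity and the Grassmann scheme},
\newblock Electronic J. Comb., {\bf 21(1)} (2014), Paper 37.

\bibitem[S2]{s2} Srinivasan, M. K.,
\newblock {\it Eigenbasis for a weighted adjacency matrix associated with the
projective geometry $B_q(n)$},
\newblock arXiv:2407.17796 (2024).

\bibitem[St]{st} Stanley, R. P.,
\newblock {\it Algebraic Combinatorics: Walks, Trees, Tableaux, and More},
\newblock second edition, Springer (2018).

\bibitem[T1]{t1} Terwilliger, P.,
\newblock {\it The incidence algebra of a uniform poset},
\newblock in {\em Coding Theory and Design Theory, Part I}, IMA Vol. Math.
Appl. 20, Springer (1990), 193--212.

\bibitem[T2]{t2} Terwilliger, P.,
\newblock {\it A $Q$-polynomial structure associated with the projective
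geometry $L_N(q)$},
\newblock Graphs Combin., {\bf 39(4)} (2023), Paper 63. Lemma numbers refer
to arXiv:2208.13098.

\bibitem[T3]{t3} Terwilliger, P.,
\newblock {\it Projective geometries, $Q$-polynomial structures, and quantum
groups},
\newblock arXiv:2407.14964 (2024).

\bibitem[W]{w} Wilf, H. S.,
\newblock {\it Hadamard determinants, M\"obius functions, and the chromatic
number of a graph},
\newblock Bull. Amer. Math. Soc., {\bf 74} (1968), 960--964.

\end{thebibliography}
\end{document}
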